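\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bS}{{\bf S}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bx}{{\bf x}}
\newcommand{\cE}{{\cal E}}
\begin{document}
\title{Vanishing of the Spectral Weight of the Lowest Spin-Polaron Band
in the Three-Band Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
One oxygen hole in the $CuO_2$ plane is studied in the spin-fermion form of
the three-band model. The background is the exact spin-$\frac12$ Heisenberg
ground state, and the operator basis is not truncated. It is proved that the
bare hole filling of the lowest band tends to zero with the exchange $J$, and
that the residue vanishes in this limit at all but countably many momenta.
This holds for all values of the main hopping amplitudes $\tau$ and $h$,
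frustrated ones included, and for almost every choice of arbitrarily weak
hoppings between distant oxygen sites. An explicit bound on the mean filling
at finite $J$ is given. For $h\ge5\tau$ no distant hoppings are needed.

PACS number(s): 74.72.-h, 75.10.Jm, 71.10.Fd
\end{abstract}

A hole added to an insulating $CuO_2$ plane disturbs the antiferromagnetic
order of the copper spins and propagates as a spin polaron. Only a part of the
bare hole spectral weight stays in the lowest polaron band, and this part
fixes the intensity of the first photoemission peak. Barabanov, Maksimov,
\v Z\c asinas and Urazaev \cite{source} calculated it in the three-band model
\cite{emery} by projecting on twelve operators, six of which couple the local
polaron to the spin wave with ${\bf Q}=(\pi,\pi)$. For $J=0.2\tau$,
$h=0.4\tau$ these six operators reduced the weight by a factor of about $1.5$,
and the full band held $n=0.22$ bare holes per cell. The model and its close
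relatives were later treated by the self-consistent Born approximation
\cite{kuzian}, exact diagonalization \cite{lau} and variational methods
\cite{ebr}. In the $t$-$J$ model the Born approximation gives a residue that
vanishes as a power of $J$ \cite{klr,mh}, and Monte Carlo data support this
approximation at moderate $J$ \cite{brunner}. Exact residues have been found
at special momenta for $J=2t$ \cite{sorella}. For the three-band model we know
of no proof that the weight vanishes at small $J$. The obvious route is
Nagaoka's theorem \cite{nagaoka}, but the effective hopping here is
frustrated, and with frustration that theorem can fail \cite{lisandrini}.

In this paper we show that the redistribution found in \cite{source} becomes
complete, $n\to0$ as $J\to0$, by an argument that does not require the optimal
spin configuration to be known. A pole with residue $Z$ at momentum $\bk$
makes the energy fall at a rate of order $Z$ when the bare dispersion is
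lowered near $\bk$. In a band of width $O(J)$ every such pole competes for the
ground state. But the ground state energy cannot respond in this way at all
momenta at once, except on a negligible set of dispersions. We use here two
known ideas: generic uniqueness of ground states by convexity (see
\cite{israel,vanenter}) and Wegner's averaging over parameters \cite{wegner}.
For one-particle periodic operators, which have finite Bloch matrices, the
generic absence of flat bands was proved in \cite{faust}. Our results are
statements (I)--(III) below.

We consider one hole on a torus of $N=L^2$ cells, $L$ even, with the
Hamiltonian
\begin{gather}
\hat H=\hat K+J(\hat H_S-E_S),\qquad \hat K=\hat T+\hat h+\hat v,\qquad
\hat H_S=\sum_{\langle\bR\bR'\rangle}\bS_\bR\bS_{\bR'},\label{ham}\\
\hat T=\tau\sum_{\bR,\ba_1,\ba_2,\sigma_1,\sigma_2}
X_\bR^{\sigma_1\sigma_2}c^+_{\bR+\ba_2,\sigma_2}c_{\bR+\ba_1,\sigma_1},\qquad
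\hat h=-h\sum_{\langle{\bf rr}'\rangle,\sigma}
(c^+_{{\bf r}\sigma}c_{{\bf r}'\sigma}+{\rm h.c.}).\nonumber
\end{gather}
Here $\tau,h,J\ge0$, $\bR$ are the $Cu$ sites, $\bR+\ba$ are the four
adjacent $O$ sites, and $\langle{\bf rr}'\rangle$ are the nearest $O$--$O$
pairs. The Hubbard operators $X_\bR^{\sigma_1\sigma_2}$ make $\hat T$
interchange the spins of the hole and of the site $\bR$. The energy $E_S$
belongs to the ground state $\Omega$ of $\hat H_S$. This state is a unique
singlet \cite{lm}, the spherically symmetric background of \cite{source}.

The term $\hat v$ contains hoppings between equivalent $O$ sites of different
cells:
\begin{equation}\label{v}
\hat v=\sum_{\bp,j,\sigma}v(\bp)\,c^+_{\bp j\sigma}c_{\bp j\sigma},\qquad
v(\bp)=\sum_\bd t_\bd\gamma_\bd(\bp),\qquad
\gamma_\bx(\bp)=\frac18\sum_G{\rm e}^{i(G\bx)\bp}.
\end{equation}
The index $j=x,y$ labels the two $O$ sites of a cell, $G$ runs over the eight
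symmetries of the square, and $\bd\ne0$ runs over integer vectors with
$d_1\ge d_2\ge0$. The $\gamma_\bx$ are real, $|\gamma_\bx|\le1$, and $\hat v$
breaks no symmetry of the plane. The model of \cite{source} is $t=0$; for the
role of distant hoppings in cuprates see \cite{jacob}. We take
$|t_\bd|\le\eta_\bd$ with $\sum\eta_\bd<\infty$, so that
$\|\hat K\|\le\Theta=8\tau+4h+\sum\eta_\bd$. The $\eta_\bd$ may be as small
and decay as fast as one likes. An overbar and the words ``almost every''
refer to independent $t_\bd$, uniform on $[-\eta_\bd,\eta_\bd]$. Each
realization is translation invariant.

Let $\varepsilon(\bk)$ be the lowest one-hole energy at total momentum $\bk$,
counted from the momentum of $\Omega$, and let
$E=\min_\bk\varepsilon(\bk)$. Let $P_\bk$ project on the states of momentum
$\bk$ with energy at most $\varepsilon(\bk)+w$, where $w\ge0$. We define
\begin{equation}\label{Z}
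Z(\bk)=\sum_{j=x,y}\|P_\bk c^+_{\bk j\uparrow}\Omega\|^2,\qquad
n=\frac2N\sum_\bk Z(\bk).
\end{equation}
At $w=0$ these are the exact counterparts of the residue $Z_h(\bk)$ and of the
maximal filling in \cite{source}. On a finite lattice a pole may be spread
over several close levels, and any $w>0$ collects them. Thus our bounds also
apply to a pole at the lower edge in the thermodynamic limit.

A normalized one-hole state $\psi$ has the bare momentum distribution
$\nu_\psi(\bp)=\sum_{j\sigma}\langle c^+_{\bp j\sigma}c_{\bp j\sigma}
\rangle_\psi$, of total mass one. We write
$\langle f\rangle_\psi=\sum_\bp f(\bp)\nu_\psi(\bp)$. Let $\psi_\bk$ be the
longer of the two vectors $P_\bk c^+_{\bk j\uparrow}\Omega$, normalized (if
$Z(\bk)=0$, any lowest state at $\bk$). Since
$c^+_{\bk j\uparrow}c_{\bk j\uparrow}$ dominates the projector on
$c^+_{\bk j\uparrow}\Omega$,
\begin{equation}\label{key}
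\langle\hat H\rangle_{\psi_\bk}\le\varepsilon(\bk)+w,\qquad
\nu_{\psi_\bk}(\bk)\ge\tfrac12Z(\bk).
\end{equation}

We first need the band to be narrow. The reason is familiar
\cite{klr,kuzian}: a polaron can change its momentum by emitting a spin wave.
The single-mode argument \cite{feynman} and standard sum rules (cf.\
\cite{stringari}) turn this into the auxiliary bound
\begin{equation}\label{width}
\max_\bk\varepsilon(\bk)-E\le101\,J+o(1),\qquad L\to\infty,
\end{equation}
for each fixed $J>0$, uniformly in $|t_\bd|\le\eta_\bd$. We make no attempt to
optimize the constant.

To prove (\ref{width}), take averages in a ground state $\psi$ of momentum
$\bk_0$. Put $A^\alpha=\sum_\bR{\rm e}^{i\bq\bR}S^\alpha_\bR$ and
\[
\mu_r=\sum_\alpha\left\langle A^{\alpha+}(\hat H-E)^rA^\alpha+
A^\alpha(\hat H-E)^rA^{\alpha+}\right\rangle .
\]
These are moments of a positive measure on $[0,\infty)$, so
$\mu_1^3\le\mu_0^2\mu_3$ by H\"older's inequality. As $A^\alpha$ commutes with
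$A^{\alpha+}$, we have $\sum_\alpha\|A^\alpha\psi\|^2=\mu_0/2$. The trial
states $A^\alpha\psi$ therefore give
\begin{equation}\label{sma}
\varepsilon(\bk_0+\bq)-E\le2\mu_1/\mu_0\le2\sqrt{\mu_3/\mu_1}.
\end{equation}
With $D^\alpha=[\hat H,A^\alpha]$,
\[
\mu_1=\sum_\alpha\langle[A^{\alpha+},[\hat H,A^\alpha]]\rangle,\qquad
\mu_3=\sum_\alpha\langle[D^{\alpha+},[\hat H,D^\alpha]]\rangle .
\]
All terms here that contain $\hat K$ are $O(1)$, uniformly in $N$ and $\bq$.
Indeed, $\hat h$ and $\hat v$ commute with the $Cu$ spins. The operator
$\hat T$ is a bounded hop multiplied by a spin operator located at the hole.
Commutation with an extensive sum of local spin operators preserves this form,
and it acts on products by the Leibniz rule.

Let $C_x,C_y$ be the mean values of $\langle\bS_\bR\bS_{\bR'}\rangle$ on
horizontal and vertical bonds, $u_j=|1-{\rm e}^{iq_j}|^2$ and $u=u_x+u_y$. The
identity $\sum_\alpha[S^\alpha_\bR,[\bS_\bR\bS_{\bR'},S^\alpha_\bR]]
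=-2\bS_\bR\bS_{\bR'}$ gives
\[
\mu_1=-2JN(u_xC_x+u_yC_y)+O(1).
\]
Cover the lattice by dimers in the state
$\cos\theta\,|\!\uparrow\downarrow\rangle-\sin\theta\,
|\!\downarrow\uparrow\rangle$, with the first spin always on the same
sublattice. The energy per dimer is
$-\frac14-\frac12\sin2\theta-\frac34\cos^22\theta$, and $\sin2\theta=\frac13$
yields $E_S\le-\frac{13}{24}N$. Since $E\le\Theta$, we have
$J(\langle\hat H_S\rangle-E_S)\le2\Theta$, and so
$C_x+C_y\le-\frac{13}{24}+O(1/N)$. Also $C_j\ge-\frac12$, because
$\bS_1(\bS_2+\bS_3)\ge-1$. Hence $C_j\le-\frac1{24}+O(1/N)$ and
$\mu_1\ge JNu/12-O(1)$.

The commutator $[\hat H_S,A^\alpha]$ is a sum of $2N$ bond operators of norm
$\frac12$, with coefficients of modulus at most $\sqrt u$. Each bond meets $7$
bonds of $\hat H_S$, and commutation with one of them does not increase the
norm. The result acts on at most three connected sites, which meet at most
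$10$ bonds. Therefore
\[
\mu_3\le3\cdot2N\cdot7\cdot10\cdot\tfrac12\,uJ^3+O(1)=210\,J^3Nu+O(1).
\]
For $|\bq|>N^{-1/4}$ we have $Nu\to\infty$, and (\ref{sma}) gives
(\ref{width}) because $2\sqrt{2520}<101$. For $|\bq|\le N^{-1/4}$ we instead
multiply $\psi$ by ${\rm e}^{i\bq\bR}$, where $\bR$ is the cell of the hole.
This commutes with $\hat H_S$ and changes $\hat K$ by $o(1)$ in norm, since
$\sum\eta_\bd<\infty$. This proves (\ref{width}).

We now turn to the filling at finite $J$. Fix an integer $\ell\ge2$, let
$L\ge\ell$, and suppose that $\eta(\ell)=\min_{d_1<\ell}\eta_\bd>0$. To lower
the dispersion near $\bk$ we use the Fej\'er kernel
\[
F(\bp)=\ell^{-4}\Big|\sum_{x_1,x_2=0}^{\ell-1}{\rm e}^{i\bp\bx}\Big|^2
=\sum_\bx F_\bx{\rm e}^{i\bp\bx},\qquad
F_\bx\ge0,\quad F_0=\ell^{-2},\quad\sum_\bx F_\bx=1,
\]
in the symmetrized form
\begin{equation}\label{fk}
f_\bk(\bp)=\sum_GF(\bp-G\bk)=\frac8{\ell^2}+
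\sum_{d_1<\ell}\kappa_\bd\gamma_\bd(\bk)\gamma_\bd(\bp).
\end{equation}
Here $\kappa_\bd\ge0$ is $8$ times the sum of $F_\bx$ over the distinct images
$\bx$ of $\bd$, so $\sum\kappa_\bd\le8$. Since $\sum_\bk\gamma_\bd(\bk)=0$ for
$d_1<L$,
\begin{equation}\label{prop}
f_\bk(\bp)\ge0,\qquad f_\bk(\bk)\ge1,\qquad
\frac1N\sum_\bk f_\bk(\bp)=\frac8{\ell^2}\quad\mbox{for every }\bp.
\end{equation}

Put $\xi=\eta(\ell)/8$ and define shifted amplitudes
$t^\bk_\bd=t_\bd-\xi\kappa_\bd\gamma_\bd(\bk)$ for $d_1<\ell$, leaving the
others unchanged. Then $\hat H(t^\bk)=\hat H(t)-\xi(f_\bk-8/\ell^2)$. Let
$\rho(t)$ be the normalized projector on the ground states of $\hat H(t)$.
Take $L$ so large that the right side of (\ref{width}) is at most $102J$, and
put $\Delta=102J+w$. We use $\psi_\bk$ as a trial state for $\hat H(t^\bk)$,
and $\rho(t^\bk)$ as a trial state for $\hat H(t)$:
\begin{align*}
E(t^\bk)&\le E(t)+\Delta-\xi\big(\langle f_\bk\rangle_{\psi_\bk}-8/\ell^2\big),\\
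E(t)&\le E(t^\bk)+\xi\big(\langle f_\bk\rangle_{\rho(t^\bk)}-8/\ell^2\big).
\end{align*}
Adding these inequalities and using (\ref{key}) and (\ref{prop}), we obtain
\begin{equation}\label{point}
\tfrac12Z(\bk)\le\langle f_\bk\rangle_{\psi_\bk}\le
\frac\Delta\xi+\langle f_\bk\rangle_{\rho(t^\bk)}.
\end{equation}

Now integrate (\ref{point}) over the $t_\bd$ with $d_1<\ell$, and take $t^\bk$
as the integration variable in the last term. The integrand is nonnegative. We
may therefore enlarge the shifted box to the box
$|t_\bd|\le\eta_\bd+\xi\kappa_\bd$, which does not depend on $\bk$. The volume
grows by the factor
\[
\prod_{d_1<\ell}\Big(1+\frac{\xi\kappa_\bd}{\eta_\bd}\Big)\le
\exp\frac{8\xi}{\eta(\ell)}={\rm e}.
\]
After this step the same state $\rho(t)$ appears for all $\bk$, and by
(\ref{prop}) the average of $\langle f_\bk\rangle_{\rho(t)}$ over $\bk$ equals
$8/\ell^2$. Thus $\bar n\le4\Delta/\xi+32{\rm e}/\ell^2$, and we have proved
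the following.

\medskip\noindent
{\bf(I)} {\it For all $\tau,h\ge0$, $J>0$ and $\ell\ge2$ with
$\eta(\ell)>0$, all sufficiently large $L$ and all $w\ge0$,}
\begin{equation}\label{main}
\bar n\le\frac{87}{\ell^2}+\frac{32\,(102J+w)}{\eta(\ell)}.
\end{equation}

\medskip
Let $w\le J\ll\eta$. For $\eta_\bd=\eta\,d_1^{-\beta}$, $\beta>2$, the choice
$\ell\approx(\eta/J)^{1/(2+\beta)}$ gives the first of the bounds
\begin{equation}\label{rates}
\bar n\le{\rm const}\cdot(J/\eta)^{2/(2+\beta)},\qquad
\bar n\le\frac{\rm const}{\ln^2(\eta/J)}.
\end{equation}
The second holds for $\eta_\bd=\eta\,{\rm e}^{-d_1/r_0}$, with
$\ell\approx\frac12r_0\ln(\eta/J)$. The constants depend only on $\beta$ or
$r_0$, and not on $\tau$ or $h$.

Next we consider individual dispersions and individual momenta. Let
$\cE_L(t)$ be the lowest eigenvalue of $\hat K$, with the spins left free. We
claim that $\cE(t)=\lim_L\cE_L(t)$ exists for every summable $t$, and that
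\begin{equation}\label{lim}
\max_\bk\varepsilon(\bk)\to\cE(t)\quad\mbox{along any sequence with }
L\to\infty,\ J\to0.
\end{equation}
Dropping a set of amplitudes changes every energy by at most the sum of their
moduli, so we may assume that $\hat v$ has finite range. Let $\cE^{(m)}$ be
the minimum of $\langle\hat K\rangle$ with the hole confined to a block of
$m\times m$ cells. It involves at most $(m+1)^2$ copper spins, is independent
of $L$ for large $L$, and does not increase with $m$. Clearly
$\cE_L\le\cE^{(m)}$. Conversely, restrict the hole in a ground state of
$\hat K$ to each of the $N$ translates of the block, and sum. The squared
norms add up to $m^2$. A hop by $\bx$ is counted $(m-|x_1|)(m-|x_2|)$ times.
Hence $m^2\cE^{(m)}\le m^2\cE_L+O(m)$, and $\cE_L$ converges to
$\cE=\lim_m\cE^{(m)}$.

Now put the hole and the block spins in their optimal state, and leave the
other spins in the reduced state of $\Omega$. At most $4(m+1)^2$ bonds change
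their energy, each by at most $J$. With (\ref{width}) this gives, at fixed
$J>0$,
\[
\limsup_L\,\max_\bk\varepsilon(\bk)\le\cE^{(m)}+4J(m+1)^2+101J.
\]
Since $\hat H_S\ge E_S$, the energy $\varepsilon(\bk)$ is nondecreasing in $J$
and is at least $\cE_L$. Letting $J\to0$ and then $m\to\infty$ proves
(\ref{lim}).

Take any sequence of normalized states with $L\to\infty$ and
$\langle\hat K\rangle\to\cE(t)$, and average their distributions $\nu_\psi$
over the eight symmetries $G$. A weak limit point $\nu$ of these probability
measures will be called a limit distribution. By (\ref{key}) and (\ref{lim}),
the states $\psi_{\bk_L}$ form such a sequence when $J,w\to0$. After the
averaging they have mass at least $Z(\bk_L)/16$ at $\bk_L$. So if
$\bk_L\to\bk$, a suitable subsequence yields a limit distribution with
\begin{equation}\label{atom}
\limsup Z(\bk_L)\le16\,\nu(\{\bk\}).
\end{equation}
It remains to show that the atoms of $\nu$ do not depend on the sequence.

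Use the same states as trial states after changing one amplitude $t_\bd$ by a
real number $\xi$. In the limit,
\[
\cE(\ldots,t_\bd+\xi,\ldots)\le\cE(t)+\xi\int\gamma_\bd\,d\nu .
\]
Both signs of $\xi$ are allowed, so
$\int\gamma_\bd\,d\nu=\partial\cE/\partial t_\bd$ whenever this derivative
exists. The function $\cE$ is continuous and concave, being a uniform
Lipschitz limit of minima of affine functions. For fixed values of the other
amplitudes the derivative can therefore fail to exist only at countably many
$t_\bd$. By Fubini's theorem, for almost every $t$ it exists for all $\bd$
with $\eta_\bd>0$. Suppose that this covers all but finitely many $\bd$. The
numbers $\int\gamma_\bd\,d\nu$ are the Fourier coefficients of the symmetric
measure $\nu$. Hence any two limit distributions differ by a trigonometric
polynomial and have the same atoms. We put $z(\bk)=16\,\nu(\{\bk\})$ and arrive
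at the following result.

\medskip\noindent
{\bf(II)} {\it Let $\tau,h\ge0$ be arbitrary, and let $\eta_\bd>0$ for all but
finitely many $\bd$. For almost every $t$ there is a function $z(\bk)\ge0$ on
the Brillouin zone, vanishing outside a countable set and with
$\sum_\bk z(\bk)\le16$, such that along any sequence with $L\to\infty$,
$J\to0$, $w\to0$ and $\bk_L\to\bk$,}
\begin{equation}\label{as}
\limsup Z(\bk_L)\le z(\bk),\qquad n\to0.
\end{equation}

\medskip
The last limit follows by dominated convergence: regarded as a step function
on the zone, $Z\le2$ tends to zero almost everywhere. Exceptional momenta
cannot be excluded for all parameters, since at $\tau=0$ the free hole has
$Z\ge1$ at its band bottom. Note that the hoppings up to any prescribed
distance may be exactly those of \cite{source}.

For large $h$ the limit distribution can be found at $t=0$ itself. We put
$\tau=1$, $h\ge5$, and reduce the problem to the motion of a Zhang--Rice
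singlet \cite{zr}. This part follows the idea of Nagaoka's theorem and of its
analogue for one carrier in a Kondo lattice \cite{stu}. The optimal state is
the ferromagnetic polaron of Emery and Reiter \cite{emery}.

Let $B$ map a $Cu$ position to the sum of the four adjacent $O$ positions,
$B|\bR\rangle=\sum_\ba|\bR+\ba\rangle$. Let $\Pi_\bR$ project the spins of the
hole and of the site $\bR$ on the singlet, and let
$\Pi=\sum_\bR|\bR\rangle\langle\bR|\,\Pi_\bR$. The spin interchange equals
$1-2\Pi_\bR$, so
\[
\hat K=K_0-2B\Pi B^+,\qquad K_0=BB^++\hat h,\qquad
K_0(\bp)={\bf s}{\bf s}^T-h\,s_xs_y\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
where $s_j=2\cos(p_j/2)$. For $\lambda>4h$ the operator $K_0+\lambda$ is
strictly positive, and $g=B^+(K_0+\lambda)^{-1}B$ is multiplication by
\begin{equation}\label{g}
g(\bp)=\frac{\lambda(s_x^2+s_y^2)+2h\,s_x^2s_y^2}
{\lambda^2+\lambda(s_x^2+s_y^2)-h(h-2)\,s_x^2s_y^2}
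=\sum_\bx g_\bx{\rm e}^{i\bp\bx}.
\end{equation}
One has $g=\tilde g/(1+\tilde g)$ with
$\tilde g={\bf s}^T(\hat h+\lambda)^{-1}{\bf s}\le8/(\lambda-4h)$, and
equality holds at $\bp=0$. Thus $g(0)+g_0$ exceeds $1$ as $\lambda\to4h$ and
is at most $1$ at $\lambda=4h+8$. We fix $\lambda\in(4h,4h+8]$ by
\begin{equation}\label{er}
g(0)+g_0=1.
\end{equation}

All the $g_\bx$ are then positive. To see this, put $\zeta=h(h-2)$ and write
the denominator of (\ref{g}) as
\[
\lambda^2(1+1/\zeta)-\zeta\,(s_x^2-\lambda/\zeta)(s_y^2-\lambda/\zeta).
\]
For $h\ge5$ we have $\lambda\le4h+8<2\zeta$. Hence the three Fourier
coefficients of $s_j^2-\lambda/\zeta=2-\lambda/\zeta+2\cos p_j$ are positive.
The denominator is positive at $\bp=0$, so its inverse expands in an
absolutely convergent geometric series, with all Fourier coefficients
positive. The numerator has nonnegative coefficients, not all zero. Positivity
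is lost at smaller $h$: at $h=1$, for example,
$g=\sum_js_j^2/(\lambda+s_j^2)$ and $g_{(2,0)}<0$. This is the frustration
mentioned above.

For $\bR'\ne\bR$ one has $\Pi_{\bR'}\Pi_\bR=\frac12I_{\bR\bR'}\Pi_\bR$, where
$I_{\bR\bR'}$ interchanges two copper spins. Define unitary operators on the
range of $\Pi$ by $(U_\bx\varphi)_{\bR+\bx}=I_{\bR,\bR+\bx}\varphi_\bR$. For
any smooth periodic function $f(\bp)$ with Fourier coefficients $f_\bx$ we get,
on this range,
\begin{equation}\label{U}
2\Pi f\Pi=2f_0+\sum_{\bx\ne0}f_\bx U_{-\bx}.
\end{equation}
On the torus the coefficients are periodized. This preserves their positivity
and their sum, and they converge to $f_\bx$ as $L\to\infty$. With
$V=\sqrt2\,(K_0+\lambda)^{-1/2}B\Pi$,
\[
\hat K+\lambda=(K_0+\lambda)^{1/2}(1-VV^+)(K_0+\lambda)^{1/2},\qquad
V^+V=2\Pi g\Pi .
\]
By (\ref{er}) and (\ref{U}), $\|V^+V\|\le g(0)+g_0+o(1)=1+o(1)$. The bound is
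attained when $\varphi_\bR$ is the singlet at $\bR$ with all other spins up.
Hence $\cE(0)=-\lambda$.

Now let $\langle\hat K\rangle_\psi\to-\lambda$, and put
$\Phi=(K_0+\lambda)^{1/2}\psi$, $\varphi=V^+\Phi$. The operator $1-VV^+$ is
bounded, is at least $-o(1)$, and has expectation $o(1)$ in $\Phi$. It follows
that $V\varphi=\Phi+o(1)$ and $\|V\varphi\|^2=\|\varphi\|^2+o(1)$. By
(\ref{U}) the last relation means that
\[
\sum_{\bx\ne0}g_\bx\big(\|\varphi\|^2-{\rm Re}\,
\langle\varphi|U_{-\bx}\varphi\rangle\big)\to0 .
\]
Each term is nonnegative, so
$\langle\varphi|U_\bx\varphi\rangle=\|\varphi\|^2+o(1)$ for every fixed $\bx$.
Moreover $\psi=\sqrt2\,(K_0+\lambda)^{-1}B\varphi+o(1)$. With the smooth
function $y(\bp)={\bf s}^T(K_0(\bp)+\lambda)^{-2}{\bf s}$, formula (\ref{U})
gives for any trigonometric polynomial $f$
\[
\langle f\rangle_\psi=2\langle\varphi|\,fy\,|\varphi\rangle+o(1)
=\|\varphi\|^2\Big(f(0)y(0)+\int f(\bp)y(\bp)\frac{d^2p}{(2\pi)^2}\Big)+o(1).
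\]
The choice $f=1$ fixes $\lim\|\varphi\|^2$. So the limit distribution is
unique, and its only atom is at $\bp=0$. Together with (\ref{atom}) this proves
our last statement.

\medskip\noindent
{\bf(III)} {\it For the model of \cite{source} without additional hoppings,
$t=0$, and for $h\ge5\tau>0$, the relations (\ref{as}) hold with $z(\bk)=0$ at
every $\bk\ne0$.}

\medskip
Let us compare these results with the projection method. A band of
noninteracting particles holds two holes per cell. The ratio $2/n$, which is
about $9$ in \cite{source}, is therefore unbounded as $J\to0$ under the
conditions of (II) or (III). In a finite operator basis the projected matrices
are regular at $J=0$, and nothing forces the residue to vanish there. In the
exact problem all of the integrated weight leaves every shrinking energy
window above the lowest band. The proofs do not use the long-range order of
$\Omega$ (for which see \cite{neel}). They need only the fact that spin
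excitations can absorb any momentum at a cost of order $J$.

In conclusion we state what has not been shown. The exceptional set of
measure zero in (II) is not identified. The single point $t=0$ with
$0\le h<5\tau$, which includes $h=0.4\tau$, thus remains undecided, although
almost every model (\ref{ham}) arbitrarily close to it is covered. The
constants in (\ref{main}) are too large to test the value $n=0.22$ at
$J=0.2\tau$, and the rates (\ref{rates}) are not claimed to be optimal.
Finally, all our bounds are from above, so they are compatible with a nonzero
residue at every $J>0$.

\end{document}
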